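\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\own}{\operatorname{own}}
\newcommand{\opp}{\operatorname{opp}}

\title{Four-Dynamic Colorings of Planar Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every planar triangulation has a proper coloring with eight
colors in which each vertex $v$ has at least $\min\{4,d(v)\}$ colors in its
neighborhood. This settles, for maximal planar graphs and with one color to
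spare, the case $r=4$ of a conjecture of Song, Fan, Chen, Sun and Lai
[Discrete Math. 315--316 (2014) 47--52] on $r$-dynamic colorings. Some
triangulation needs seven colors.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges. A vertex
of a plane graph is \emph{surrounded} if the boundary of every face incident
with it is a $3$-cycle. Our main result is the following.

\begin{theorem}\label{thm:main}
Every plane graph has a proper coloring with at most eight colors such that,
for each surrounded vertex $v$, at least $\min\{4,d(v)\}$ colors appear on the
neighbors of $v$.
\end{theorem}

When all the vertices are surrounded, this is a statement about dynamic
coloring. A proper coloring of a graph $G$ is \emph{$r$-dynamic} (or
\emph{$r$-hued}) if at least $\min\{r,d(v)\}$ colors appear on the neighbors of
each vertex $v$. The least number of colors in such a coloring is denoted by
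$\chi_r(G)$. Thus $\chi_1(G)$ is the chromatic number of $G$, and for
$r\ge\Delta(G)$ the number $\chi_r(G)$ is the chromatic number of the square
of $G$. The main open problem on these numbers for planar graphs is the
following counterpart of Wegner's conjecture \cite{weg}.

\begin{conjecture}[Song, Fan, Chen, Sun and Lai \cite{song}]\label{conj:song}
If $G$ is a planar graph, then
\[
\chi_r(G)\le
\begin{cases}
r+3 & \text{if } 1\le r\le 2,\\
r+5 & \text{if } 3\le r\le 7,\\
\lfloor 3r/2\rfloor+1 & \text{if } r\ge 8.
\end{cases}
\]
\end{conjecture}

A \emph{triangulation} is a plane graph in which every face is bounded by a
$3$-cycle. Theorem~\ref{thm:main} has the following immediate consequence.

\begin{corollary}\label{cor:tri}
If $G$ is a triangulation, then $\chi_4(G)\le 8$. In particular,
Conjecture~\ref{conj:song} holds for $r=4$ for all maximal planar graphs.
\end{corollary}

Conjecture~\ref{conj:song} holds for $r=1$ by the Four Color Theorem and for
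$r=2$ by a theorem of Chen et al.\ \cite{chen}, which Kim, Lee and Park
\cite{klp} later sharpened. For $r=3$, Loeb et al.\ \cite{loeb} proved the bound
$10$ for planar graphs and Wei and Chen \cite{wei} lowered it to $9$. For
triangulations, Asayama et al.\ \cite{asa} obtained the sharp bound
$\chi_3\le5$. For larger $r$ there are the general bounds $2r+8$ for $r\ge8$
\cite{hkwy} and $2r+7$ for $r\ge9$ \cite{guo}.

The first case left open for triangulations was therefore $r=4$. To our
knowledge it had been confirmed only for special families. Hu and Duan
\cite{hu} proved the conjecture for triangulations of diameter two.
Guti\'errez and Ugarte \cite{gu} recently showed that $\chi_4\le5$ for planar
$3$-trees, and that $\chi_4=6$ for recursive Eulerian triangulations with at
least six vertices.

The bound in Corollary~\ref{cor:tri} is within one of the best possible. Join
two non-adjacent vertices to all the vertices of a $5$-cycle. In the resulting
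triangulation, any two non-adjacent vertices have a common neighbor of degree
four, so a $4$-dynamic coloring uses seven colors. Moreover, the corollary does
not extend to all planar graphs. The line graph of the triangular prism is a
$4$-regular planar graph of diameter two on nine vertices, and so it has
$\chi_4=9$.

We do not settle the case $r=4$ for arbitrary planar graphs. That case includes
Wegner's conjecture for maximum degree four, where the best upper bound known
to us is $12$ \cite{bous}.

The proof divides the vertices into two parts and applies the Four Color
Theorem to each part, after replacing each vertex of the other part by a
triangle on three of its neighbors. This device is due to Francis, Illickan,
Jose and Rajendraprasad \cite{fijr}, who apply it to a constrained maximum cut.
Coloring two parts from disjoint palettes in this manner also appears in work
on conflict-free coloring \cite{abel,flrs}. The triangles give a vertex at most
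three colors, and the fourth has to come from its own part. To obtain it, we use
a partition due to Thomassen \cite{tho} and treat certain vertices of degree
four separately.

\subsection*{Terminology and notation}

We write $N(v)$ for the set of neighbors of a vertex $v$ and $d(v)$ for its
degree. The subgraph of $G$ induced on a set $X$ is denoted by $G[X]$. Given a
coloring, we say that $v$ \emph{sees} a color if that color appears on $N(v)$.
In a triangulation with at least four vertices, the neighbors of $v$, taken in
their cyclic order around $v$, form a cycle of length $d(v)\ge 3$. We call this
cycle the \emph{link} of $v$.

\section{Proof of Theorem~\ref{thm:main}}

We use two published results. The first is the Four Color Theorem
\cite{ah,ahk}: every planar graph has a proper coloring with four colors. The
second is the following theorem of Thomassen, which was found again by Knauer,
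Rambaud and Ueckerdt \cite{kru}.

\begin{theorem}[Thomassen \cite{tho}]\label{thm:tho}
The vertex set of every planar graph $G$ can be partitioned into two sets $A$
and $B$ such that neither $G[A]$ nor $G[B]$ contains a cycle of length at least
four.
\end{theorem}

A graph with at most eight vertices can be colored with pairwise distinct
colors. A larger plane graph can be extended to a triangulation by adding edges
inside its faces. No edge is added inside a face bounded by a $3$-cycle, so
the neighborhood of a surrounded vertex does not change. It is therefore enough
to find a $4$-dynamic $8$-coloring of every triangulation with at least nine
vertices.

For the rest of the section, let $G$ be such a triangulation and let $(A,B)$ be
a partition given by Theorem~\ref{thm:tho}. For a vertex $v$, let $\own(v)$ be
the set of neighbors of $v$ in the part containing $v$, and let $\opp(v)$ be the
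set of its neighbors in the other part.

\begin{observation}\label{obs:link}
If $d(v)\ge4$, then $|\own(v)|\ge1$ and $|\opp(v)|\ge2$.
\end{observation}

\begin{proof}
If $\own(v)$ is empty, then the link of $v$ is a cycle of length at least four
inside one part. If $|\opp(v)|\le1$, then three consecutive vertices $x,y,z$ of
the link lie in $\own(v)$, and $(v,x,y,z)$ is a $4$-cycle inside one part. Both
cases contradict the choice of $(A,B)$.
\end{proof}

A vertex with only two neighbors in the other part must see two colors in its
own part. Usually the edges of $G$ already force this. We give a name to the
exceptions.

\begin{definition}
A vertex $v$ is \emph{tight} if $d(v)=4$ and $\own(v)$ consists of two
non-adjacent vertices.
\end{definition}

The link of a tight vertex $v$ is a $4$-cycle whose vertices lie alternately in
$\own(v)$ and $\opp(v)$.

\begin{observation}\label{obs:pair}
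If $d(v)\ge4$, $|\opp(v)|=2$ and $v$ is not tight, then $\own(v)$ contains two
adjacent vertices.
\end{observation}

\begin{proof}
If $d(v)=4$, this follows from the definition. If $d(v)\ge5$, then deleting
$\opp(v)$ from the link of $v$ leaves at least three vertices, which lie on at
most two paths. One of these paths has an edge.
\end{proof}

Next we describe how tight vertices can be adjacent to each other.

\begin{observation}\label{obs:paths}
Let $X\in\{A,B\}$. Each component of the subgraph induced on the tight vertices
of $X$ is a path, and all the vertices $v$ of one component have the same set
$\opp(v)$.
\end{observation}

\begin{proof}
A tight vertex has exactly two neighbors in its own part, so each component is a
path or a cycle. A cycle would have length three, by the choice of $(A,B)$. But
then each of its vertices would have two adjacent neighbors in its own part, and
would not be tight. Hence each component is a path.

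Let $u$ and $v$ be adjacent tight vertices of $X$, and let $uvx$ and $uvy$ be
the two faces incident with the edge $uv$. Then $x$ and $y$ are the two
neighbors of $u$ on the link of $v$. Since this link alternates between the two
parts, $\opp(v)=\{x,y\}$. By symmetry, $\opp(u)=\{x,y\}$.
\end{proof}

\begin{construction}[Hosts]\label{con:host}
For each path in Observation~\ref{obs:paths}, let $\{x,y\}$ be the common set
$\opp(v)$ of its vertices. Put $h(v)=x$ and $h(v)=y$ alternately along the path.
We call $h(v)$ the \emph{host} of $v$. A vertex of $G$ is \emph{a host} if it is
the host of at least one tight vertex.
\end{construction}

Thus $h(v)\in\opp(v)$ for every tight vertex $v$, and two adjacent tight
vertices in the same part have different hosts. We can now define the two graphs
to which the Four Color Theorem will be applied.

\begin{construction}[$H_A$ and $H_B$]\label{con:H}
For every vertex $x$ that is not a host, choose a set $T(x)\subseteq\opp(x)$ of
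size $\min\{3,|\opp(x)|\}$. For $X\in\{A,B\}$, let $H_X$ be obtained from $G[X]$
by adding the following edges, where they are not yet present.
\begin{enumerate}
\item[(i)] For each tight vertex $v\in X$, the edge joining the two vertices of
$\own(v)$.
\item[(ii)] For each vertex $x\notin X$ that is not a host, all the edges
between the vertices of $T(x)$.
\end{enumerate}
\end{construction}

Nothing is added in (ii) on behalf of a host. The next observation shows that
nothing needs to be.

\begin{observation}\label{obs:clique}
Let $X\in\{A,B\}$ and let $x$ be a vertex outside $X$. Then $\opp(x)$ contains a
clique of $H_X$ of size $\min\{3,|\opp(x)|\}$.
\end{observation}

\begin{proof}
If $x$ is not a host, then $T(x)$ is such a clique. Otherwise $x=h(v)$ for some
tight vertex $v\in X$. Write $\own(v)=\{a,c\}$. The vertex $x$ lies between $a$
and $c$ on the link of $v$, so $\{a,v,c\}\subseteq\opp(x)$. The edges $av$ and
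$vc$ belong to $G[X]$, and $ac$ is added in (i). Hence $\{a,v,c\}$ is a triangle
of $H_X$.
\end{proof}

\begin{lemma}\label{lem:planar}
The graphs $H_A$ and $H_B$ are planar.
\end{lemma}

\begin{proof}
By symmetry it suffices to draw $H_A$. We start from the drawing of $G$.

Let $v\in A$ be tight, with $\own(v)=\{a,c\}$ and host $x$. The two faces
incident with the edge $vx$ are $avx$ and $cvx$. We say that $v$ \emph{uses}
these faces. We draw the edge $ac$ through them, so that it crosses $vx$ and no
other edge of $G$.

We claim that no face is used by two tight vertices of $A$. A used face has
exactly one vertex in $B$, and that vertex is the host of any vertex of $A$
using the face. So if distinct vertices $u,v\in A$ used the same face, they
would be adjacent and have the same host. This contradicts
Construction~\ref{con:host}, and the claim follows. Hence the new edges do not
cross each other. Each edge of $G$ that they cross is incident with a host in
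$B$. Deleting all the hosts in $B$ therefore leaves a plane drawing, which
contains $G[A]$ and the edges in (i).

Now delete all the edges with both ends in $B$. For each remaining vertex
$x\in B$, also delete the edges from $x$ to $A\setminus T(x)$. The remaining
vertices of $B$ then form an independent set, and each such vertex $x$ has
neighborhood $T(x)$, of size at most three. Any two edges at $x$ are consecutive
in the cyclic order around $x$. So for distinct $y,z\in T(x)$ we can draw an edge
$yz$ next to the path $yxz$ without creating a crossing. We do this for each
remaining $x\in B$ in turn, and then delete $x$. After parallel edges are
discarded, the result is a plane drawing of $H_A$.
\end{proof}

By Lemma~\ref{lem:planar} and the Four Color Theorem, $H_A$ has a proper coloring
with colors $1,2,3,4$ and $H_B$ has a proper coloring with colors $5,6,7,8$. Let
$f$ be the union of these two colorings.

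\begin{observation}\label{obs:final}
The coloring $f$ is a $4$-dynamic coloring of $G$.
\end{observation}

\begin{proof}
Every edge of $G$ either lies in $H_A$ or $H_B$, or joins vertices colored from
disjoint palettes. Hence $f$ is proper.

Let $v$ be a vertex. If $d(v)=3$, then the link of $v$ is a triangle and $v$ sees
three colors. So assume that $d(v)\ge4$. No color appears on both $\own(v)$ and
$\opp(v)$, and $|\opp(v)|\ge2$ by Observation~\ref{obs:link}.

Suppose that $|\opp(v)|\ge3$. By Observation~\ref{obs:clique}, at least three
colors appear on $\opp(v)$. By Observation~\ref{obs:link}, the set $\own(v)$ is
not empty, and it supplies a fourth.

Suppose that $|\opp(v)|=2$. By Observation~\ref{obs:clique}, two colors appear on
$\opp(v)$. Let $X$ be the part containing $v$. The set $\own(v)$ contains two
vertices that are adjacent in $H_X$. This follows from
Construction~\ref{con:H}(i) if $v$ is tight, and from Observation~\ref{obs:pair}
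otherwise. These two vertices supply two more colors.
\end{proof}

This proves Theorem~\ref{thm:main}, and with it Corollary~\ref{cor:tri}.

\begin{remark}
A maximum cut cannot simply be substituted for Theorem~\ref{thm:tho}. It may put
the whole link of a vertex in the other part, and then
Construction~\ref{con:H} guarantees only three colors for that vertex.
Thomassen's partition bounds the number of neighbors from below in both parts.
\end{remark}

\section{Concluding Remarks}

Apart from Theorem~\ref{thm:tho}, the only nontrivial algorithmic step is the
four-coloring of $H_A$ and $H_B$. So once the partition is known, the coloring
can be found in quadratic time \cite{rsst}.

The triangular faces are used in an essential way. The link of a vertex is a
cycle, and this is what turns a statement about cycles inside the two parts into
Observation~\ref{obs:link}. Our argument gives no information on the number of
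colors seen by a vertex incident with a longer face.

We have shown that the maximum of $\chi_4$ over all triangulations is seven or
eight, but we could not decide which. We expect the smaller value.

\begin{conjecture}
Every triangulation $G$ satisfies $\chi_4(G)\le7$.
\end{conjecture}

The next case of Conjecture~\ref{conj:song} for triangulations is $r=5$, where
ten colors are allowed. Splitting them into two palettes of five is natural.
However, a vertex with a single neighbor in its own part would then have to see
four colors in the other part. Joining four of its neighbors pairwise can destroy
planarity, so this case seems to need a further idea.

\end{document}
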